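\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Spin dipole threshold and an Efimov tower of modes in an elongated, nearly ferromagnetic Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the axial spin dipole oscillation of a repulsive Fermi gas in a highly elongated trap, close to the ferromagnetic instability. Sum rules give only an upper bound to its frequency. Starting from Landau's collisionless kinetic equation, with all harmonics of the interaction retained, we prove that the lowest frequency stays away from zero. At the transition the modes accumulate at a threshold $\omega_c$, for which we derive an exact equation in terms of bulk quantities. The number of modes below a frequency $\omega$ remains bounded if $\omega<\omega_c$. If $\omega>\omega_c$ it grows as the logarithm of the central susceptibility, as in the Efimov effect. In the Stoner model $\omega_c=0.30(1)\,\omega_z$, against the sum rule value $0.41\,\omega_z$, and a finite fraction of the spin dipole polarizability lies below any frequency larger than $\omega_c$.
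\end{abstract}

\maketitle

The softening of the spin dipole mode is one of the few direct magnetic signals observed in repulsive Fermi gases. In the experiment of Ref.~\cite{Valtolina}, performed in an axially symmetric trap with $\omega_\perp/\omega_z\simeq13$, the frequency fell to about $0.6\,\omega_z$ near the expected Stoner instability. The data were compared with the sum rule result of Recati and Stringari \cite{RS},
\be
\omega_1^2\le\omega_{SR}^2=\frac{N}{m\int d{\bf r}\,z^2\chi(n)} .
\label{SR}
\ee
Here $\omega_1$ is the lowest frequency excited by $D=\sum_i(z_{i\uparrow}-z_{i\downarrow})$, and $\chi$ is the susceptibility of uniform matter at the local density $n$. This bound extends the first order result of Ref.~\cite{Vichi} to the whole paramagnetic phase. It has been evaluated with Monte Carlo \cite{Pilati,RS} and diagrammatic \cite{Tajima} input. Beyond sum rules, the mode has been studied numerically in the random phase approximation \cite{RPA} and in time dependent Hartree--Fock theory \cite{Grochowski}. To our knowledge Eq.~(\ref{SR}), with the effective mass refinement also given in \cite{RS}, is still the best analytic result. Its right hand side stays finite at the transition. An upper bound cannot tell, however, whether the true frequency does the same, or how far below it lies.

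In this letter we address these questions in the geometry of the experiment, by solving the low frequency problem asymptotically at the transition. The main results are Eqs.~(\ref{threshold}) and (\ref{count}). We use the Birman--Schwinger principle, which was applied to Vlasov equations in galactic dynamics by Mathur and later authors \cite{Mathur}, and the known counting of bound states in inverse square potentials \cite{Kirsch}, which underlies the Efimov effect \cite{Efimov}.

We work at zero temperature, in linear response, within the local density approximation and Landau's collisionless theory \cite{Pines}. Let $\beta=\kappa/\kappa_0$ be the compressibility relative to the ideal gas, and let $M=m^*/m$. We define
\be
w_l=\frac{M}{1+F_l^a/(2l+1)},\qquad w_0=\frac{\chi}{\chi_0}.
\ee
Our assumptions on uniform matter are the following.
\begin{itemize}
\item $\beta$, $M$ and the $w_l$ with $l\ge1$ are positive, continuous functions of $k_Fa$ up to and including the critical value. They equal $1$ at $k_Fa=0$, and $w_l\to M$ uniformly as $l\to\infty$.
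\item $\beta$ is smooth and does not increase with $k_Fa$.
\item $\chi_0/\chi$ is continuous, equals $1$ at $k_Fa=0$, and first vanishes at $(k_Fa)_c$, as $\gamma[1-k_Fa/(k_Fa)_c]$ with $\gamma>0$.
\end{itemize}

We measure momenta in units of the central Fermi momentum $p_F(0)$, each coordinate $x_i$ in units of $p_F(0)/m\omega_i$, and frequencies in units of $\omega_z$. The cloud is then a sphere of radius $R$. Its local Fermi momentum obeys $k\,dk/dr=-\beta r$, with $k(0)=1$ and $k(R)=0$. Let $\beta_0$ be the critical value of $\beta$, so that $\beta_0\le\beta\le1$, and let $\delta$ be the central value of $\chi_0/\chi$. As $\delta$ and $r$ tend to zero,
\be
1/w_0=(\delta+cr^2)[1+o(1)],\qquad c=\gamma\beta_0/2 .
\label{centre}
\ee

Let $h({\bf r},\hat{\bf p})$ be the spin antisymmetric displacement of the Fermi surface from local equilibrium. Landau's equation reads
\be
W\partial_th+\Big({\cal L}_z+\frac{\omega_\perp}{\omega_z}{\cal L}_\perp\Big)h=0,\qquad W=\sum_lw_lP_l .
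\label{Landau}
\ee
Here $P_l$ projects on the $l$-th harmonic in $\hat{\bf p}$, and $P\equiv P_0$. With $p\equiv p_z$ we have ${\cal L}_z=p\,\partial_z-\beta z\,\partial_p$, and ${\cal L}_\perp$ is the same operator for the transverse coordinates $\boldsymbol\rho=(x,y)$. Both are antisymmetric for the measure $d\Gamma=k\,d{\bf r}\,d\hat{\bf p}/4\pi$, which defines $\langle\,,\rangle$ and $\|\cdot\|$. A static field coupled to $D$ prepares $h\propto z$. The spectral weight of $z$ in the scalar product $\langle\cdot,W\cdot\rangle$ is therefore the distribution in frequency of the polarizability, that is, of the sum rule $m_{-1}$.

The elongated limit $\omega_\perp/\omega_z\to\infty$ is the usual average over a fast motion. By antisymmetry, the Laplace transform of $h$ is bounded uniformly in the aspect ratio. Its limit is thus annihilated by ${\cal L}_\perp$ and obeys the projection of Eq.~(\ref{Landau}) on the kernel of ${\cal L}_\perp$. Since $\beta\rho^4$ increases with $\rho$, the radial motion takes place in a single well. An axisymmetric element of the kernel is then a function of $z$, $p$ and the angular momentum $L$. The projector $\Pi$ is the time average over the transverse orbit, also denoted by a bar. If $\tau(z,p,L)$ is the radial period, $d\Gamma$ reduces to $\frac12\tau\,dz\,dp\,dL$ and
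\be
{\cal W}\partial_th+\dot h=0,\qquad \dot h\equiv p\,\partial_zh-\bar\beta z\,\partial_ph ,
\label{reduced}
\ee
with ${\cal W}=\Pi W\Pi$. All that follows refers to this equation.

The functions excited by $D$ are even in $L$ and odd under $(z,p)\to(-z,-p)$. Eliminating the part which is odd in $p$, one finds that the squared frequencies are the min--max values of
\be
\frac{\langle\dot u,{\cal W}^{-1}\dot u\rangle}{\langle u,{\cal W}u\rangle},
\label{Rayleigh}
\ee
with $u$ odd in $z$ and even in $p$ and $L$. For $u=z$ the numerator is at most $\int d{\bf r}\,k^3/3w_1$. This gives the refined bound of Ref.~\cite{RS}, and Eq.~(\ref{SR}) when $w_1\ge1$.

Write ${\cal W}={\cal W}_1+\Pi(w_0-M)P\Pi$. The operator ${\cal W}_1$ lies between a positive constant and $w_*=\sup_{l\ge1}w_l$, the supremum being taken also over the coupling. The number ${\cal N}(\omega)$ of modes below $\omega$ is the number of negative directions of the form
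\begin{align}
Q[u]={}&\langle\dot u,{\cal W}_1^{-1}\dot u\rangle-\omega^2\langle u,{\cal W}_1u\rangle\nonumber\\
&-\omega^2\!\int\! d{\bf r}\,k\,(w_0-M)(Pu)^2 .
\label{Q}
\end{align}

The slow orbits obey $\ddot z=-\bar\beta z$, and we label them by $L$ and by their amplitude $A$. They satisfy $\beta_0(A^2-z^2)\le p^2\le A^2-z^2$. On each half period, which lasts at most $\pi/\sqrt{\beta_0}$, $|z(t)|$ is concave and $u$ vanishes at both ends. The one dimensional Poincar\'e and Hardy inequalities give
\be
\beta_0\|u\|^2\le\|\dot u\|^2,\qquad \|Au/z\|\le C\|\dot u\| .
\label{Hardy}
\ee
Here and below $C$ denotes constants independent of $\delta$. We consider frequencies $\omega<\omega_*\equiv\sqrt{\beta_0}/w_*$. The first line of Eq.~(\ref{Q}) is then at least a positive multiple of $\|\dot u\|^2$.

The singular region of $w_0$ is probed mainly by orbits with small $A$ and $L$. These cross the cloud along a transverse diameter while oscillating slowly about the plane $z=0$. At the critical coupling, $\tau$, $\bar\beta$ and $\bar M$ tend on such orbits to
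\be
\tau_0=2\!\int_0^R\!\frac{dr}{k},\qquad \{b,M_0\}=\frac{2}{\tau_0}\!\int_0^R\!\frac{dr}{k}\,\{\beta,M\}.
\label{diameter}
\ee
Their axial frequency is $\Omega=\sqrt b/M_0\ge\omega_*$. We first solve the model in which these limits are used everywhere, and afterwards prove that it controls Eq.~(\ref{Q}). The model form is
\begin{align}
\tilde Q[u]={}&\frac{\tau_0}{2}\!\int\! dz\,dp\,dL\Big(\frac{\dot u^2}{M_0}-\omega^2M_0u^2\Big)\nonumber\\
&-\omega^2\!\int_{r<\epsilon}\!\! d{\bf r}\,\frac{(\tilde Pu)^2}{\delta+cr^2},
\label{model}
\end{align}
where $z,p,L$ run over the real line, $\dot u=p\,\partial_zu-bz\,\partial_pu$, and $\tilde Pu=(4\pi)^{-1}\int dp\int_0^{2\pi}d\varphi\;u(z,p,\rho\sin\varphi)$.

For an axisymmetric field $\phi({\bf r})$, odd in $z$, one has $\int d{\bf r}\,\phi\tilde Pu=\frac12\int dz\,dp\,dL\;uX$. Here $X(z,L)$ is the integral of $\phi$ along a transverse line at distance $|L|$ from the axis. The Fourier slice theorem gives
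\be
\int dL\,X^2=2\int\frac{d^2q_\perp}{(2\pi)^2}\frac{|\hat\phi({\bf q}_\perp,z)|^2}{q_\perp}.
\ee
Now set $z=A\sin\vartheta$, so that $dz\,dp=\sqrt b\,A\,dA\,d\vartheta$. The even harmonics of $X$ in $\vartheta$ vanish. The odd ones are $X_j(A)=\pi^{-1}\int_0^\infty dq_z\,\hat X(q_z)J_j(q_zA)$. By Parseval's identity for the Hankel transform,
\be
\int_0^\infty\! A\,dA\,|X_j|^2=\frac1{\pi^2}\int_0^\infty\frac{dq_z}{q_z}|\hat X|^2
\ee
for every odd $j$. On the $j$-th harmonic the bracket in Eq.~(\ref{model}) acts as $(b/M_0)(j^2-\nu^2)$, with $\nu=\omega/\Omega$. The sum of $(j^2-\nu^2)^{-1}$ over all odd integers is $(\pi/2\nu)\tan(\pi\nu/2)$. The maximum over $u$ of $(\int\phi\tilde Pu)^2$, divided by the first line of Eq.~(\ref{model}), is therefore
\be
\frac{\pi}{\tau_0\omega}\tan\frac{\pi\omega}{2\Omega}\int\frac{d{\bf q}}{(2\pi)^3}V({\bf q})|\hat\phi|^2,\quad V=\frac1{q_\perp|q_z|}.
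\ee
By the Birman--Schwinger principle, the number $\tilde{\cal N}(\lambda)$ of negative directions of $\tilde Q$ is the number of eigenvalues above $1$ of the operator $\lambda\,vVv$, where
\be
\lambda(\omega)=\frac{\pi\omega}{c\,\tau_0}\tan\frac{\pi\omega}{2\Omega},\qquad v=\frac{1_{r<\epsilon}}{\sqrt{\delta/c+r^2}}.
\label{lambda}
\ee

Since $r^2=-\nabla_q^2$, this is essentially the Schr\"odinger problem $-\nabla_q^2-\lambda V$ at energy $-\delta/c$. Its potential is homogeneous of degree $-2$. Its angular part is
\be
H_\lambda=-\nabla^2_{S^2}+\frac14-\frac{\lambda}{\sin\theta\cos\theta},
\label{angular}
\ee
acting on functions $Y(\theta)$, $0<\theta<\pi/2$, with $Y(\pi/2)=0$. The singularities are of Coulomb type, so $H_\lambda$ is bounded below and has discrete spectrum. We write its negative eigenvalues as $-s_j^2$, and call $\lambda_c$ the coupling at which the first one appears. This is a pure number, and we show below that $0.653<\lambda_c<0.727$.

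To count the eigenvalues, split $V=V_<+V_>$ at $q=1$. For $-\nabla_q^2-\lambda V_>$, impose Dirichlet or Neumann conditions at $q=1$ and separate variables. The inner ball gives no bound state. The channels with nonnegative eigenvalue of $H_\lambda$ give a bounded number. In a negative channel the states below $-\delta/c$ are counted, within one unit, by the zeros of the Bessel function $K_{is_j}(q\sqrt{\delta/c})$ in $q>1$. The total is $\sum_j(s_j/2\pi)\ln(1/\delta)+O(1)$, as in \cite{Kirsch}.

With $v_1=(\delta/c+r^2)^{-1/2}$ we then write
\be
vV^{1/2}=v_1V_>^{1/2}-1_{r>\epsilon}\,v_1V_>^{1/2}+vV_<^{1/2}.
\ee
The first term leads to the count just made. The second is a uniformly bounded operator times $(\epsilon^2+r^2)^{-1/2}V_>^{1/2}$, which is compact because that count is finite for every $\lambda$. The third is a uniformly bounded operator times $1_{r<\epsilon}\,r^{-1}V_<^{1/2}$. On odd functions this is Hilbert--Schmidt, since $\sin^2(q_zz)/r^2\le q_z^2$. By Weyl's inequalities for singular values, the last two terms change the count by no more than a bounded number and an arbitrarily small change of $\lambda$. Hence $\tilde{\cal N}$ stays bounded for $\lambda<\lambda_c$, and $\tilde{\cal N}/\ln(1/\delta)\to\sum_js_j/2\pi$ for $\lambda>\lambda_c$.

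We can now state the result for the full problem. Define $\omega_c$ as the root in $(0,\Omega)$ of
\be
\omega_c\tan\frac{\pi\omega_c}{2\Omega}=\frac{\lambda_c\,\gamma\beta_0\,\tau_0}{2\pi},
\label{threshold}
\ee
and suppose that $\omega_c<\omega_*$. As $\delta\to0$ the following statements hold.

(i) There is $\omega_0>0$, independent of $\delta$, with no spectrum below it.

(ii) For $\omega<\omega_c$, ${\cal N}(\omega)$ remains bounded.

(iii) For $\omega_c<\omega<\omega_*$,
\be
{\cal N}(\omega)=\Big[\frac1{2\pi}\sum_js_j\big(\lambda(\omega)\big)+o(1)\Big]\ln\frac1\delta .
\label{count}
\ee
In particular the frequency of the $j$-th mode obeys $\limsup\omega_j\le\omega_c$ for every fixed $j$.

(iv) If $F_0^a\le0$ and $F_l^a=0$ for $l\ge1$, the fraction of $m_{-1}$ lying below any $\omega>\omega_c$ stays bounded away from zero.

The proof rests on three estimates. We call an orbit inner if $A^2+L^2<\eta^2$ and outer otherwise, and we take $\epsilon<\eta/2$. Since $A$ and $L$ are conserved, the splitting $u=u_{\rm in}+u_{\rm out}$ commutes with the derivative along the orbits.

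The first estimate is a Hardy inequality for $Pu$. With $p_\perp^2=k^2-p^2$,
\be
Pu=\frac1{4\pi k}\int_{-k}^k\!dp\int_0^{2\pi}\!d\varphi\;u(z,p,\rho p_\perp\sin\varphi).
\label{Pu}
\ee
Let $\sigma^2=z^2+p^2+L^2$ and $g=\sigma^{-3/2}/p_\perp$. Away from the edge of the cloud, the range $|p|>k/2$ gives a bounded contribution to $Pg$. The rest gives at most $C\int d\varphi\,(z^2+\rho^2\sin^2\varphi)^{-1/4}$. Hence $Pg\le Cr^{-1/2}$.

Next, for any nonincreasing function $f\ge0$,
\be
\overline{p_\perp f(\rho)}\le C\int_0^\infty ds\;f\big(\max(s,|L|)\big).
\label{average}
\ee
Indeed $\rho\ge\max(|x|,|y|,|L|)$ and $p_\perp\le|p_x|+|p_y|$. Moreover $x$ and $y$ are oscillators with spring constant $0<\beta\le1$, so each has at most three monotonic pieces in a time $\pi$.

We now use the Cauchy--Schwarz inequality $(Pu)^2\le(Pg)\,P(u^2/g)$, and Eq.~(\ref{average}) with $f=r^{-5/2}1_{r<\epsilon}$. Since $\sigma^2/(z^2+L^2)\le A^2/z^2$, we obtain
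\be
\int_{r<\epsilon}\!\!d{\bf r}\,k\frac{(Pu)^2}{r^2}\le C\!\int_{|z|,|L|<\epsilon}\!\!d\Gamma\,u^2\Big|\frac Az\Big|^{3/2}\!\le C\|\dot u\|^2 .
\label{first}
\ee
The last step is Eq.~(\ref{Hardy}), and $C$ does not depend on $\epsilon$. As $w_0\le C/r^2$, the denominator of Eq.~(\ref{Rayleigh}) is at most $C\|\dot u\|^2$. The numerator is at least $\|\dot u\|^2/w_*$. This proves (i).

On outer orbits $|L|<\epsilon$ forces $A>\eta/2$. For $u_{\rm out}$ the bound (\ref{first}) therefore improves to $C(\epsilon/\eta)^{1/2}\|\dot u_{\rm out}\|^2$. Both bounds hold for $\tilde P$ as well, with $k=p_\perp=1$ and straight transverse lines.

The second estimate is a form of velocity averaging \cite{Golse}. Given $\epsilon$ and $\epsilon_1>0$, there is a subspace, of codimension bounded independently of $\delta$, on which
\be
\int_{r>\epsilon}\!d{\bf r}\,k\,|w_0-M|\,(Pu)^2\le\epsilon_1\|\dot u\|^2 .
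\label{second}
\ee
A thin shell at the edge contributes little, because $w_0-M\to0$ there. A tube $\rho<\rho_0$ contributes at most $C\rho_0\|u\|^2$, by the preceding argument with $g=1/p_\perp$. On the remaining compact region, expand $u$ in a sine series along each half orbit. The harmonics above $j_0$ contribute at most $C\|\dot u\|^2/j_0^2$.

Each lower harmonic gives $Pu=\int K({\bf r};A,L)\,u_j(A,L)\,dA\,dL$. The kernel $K$ is a sine times the probability density of the orbits through ${\bf r}$. To find this density we use conservation of the flux of $d\Gamma$,
\be
\tau\,p\,dp=(\tau\bar\beta)_{z=A}\,A\,dA\quad\hbox{at fixed }z,L .
\label{flux}
\ee
The density is thus proportional to $A(\tau\bar\beta)_{z=A}/(k\rho\tau|p\,p_\rho|)$, with $p_\rho$ the radial momentum. It has unit integral, and it is continuous in $({\bf r},\delta)$ for almost every $(A,L)$. By Scheff\'e's lemma, $K$ is a uniformly continuous function of $({\bf r},\delta)$ with values in $L^1$.

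Replace $K$ by its average over small cells in ${\bf r}$, taken with the measure $k\,d{\bf r}$. The resulting operator has finite rank. By Cauchy--Schwarz, the squared error is at most $2\|u_j\|^2\sup_{\bf r}\int|\Delta K|\,dA\,dL$, where $\Delta K$ is the change in the kernel. This is as small as we wish. Equation (\ref{second}) follows on the common null space of these finite rank operators.

The third estimate compares the inner orbits with the model. Here $o(1)$ refers to $\eta,\delta\to0$. Define $\tilde u(z,\tilde p,L)=u_{\rm in}(z,p,L)$, where $\tilde p={\rm sgn}(p)\sqrt{b(A^2-z^2)}$. This maps each orbit on the model orbit with the same $A$ and $L$. We have $p/\tilde p=1+o(1)$ and, by Eq.~(\ref{flux}), $dp/d\tilde p=1+o(1)$. The norms of $u_{\rm in}$ and of its derivative thus agree with the model ones up to factors $1+o(1)$.

At a given point, the inner orbits occupy a fraction at most $\eta/k$ of the Fermi sphere. The squared norm of $P_l$ restricted to them is therefore at most $(2l+1)\eta/k$. Since $w_l-M$ is small at large $l$ and near the edge, $\|({\cal W}_1-M_0)1_{\rm in}\|=o(1)$. The same then holds for ${\cal W}_1^{-1}-M_0^{-1}$. All the Landau parameters $F_l^a$ with $l\ge1$ drop out at this step.

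Finally, for $r<\epsilon$, the operators $P$ and $\tilde P$ integrate over $\tilde p$ and $\ell=L/\rho$. Their densities are $[1+o(1)](p_\perp^2-\ell^2)^{-1/2}/2\pi$ and $(1-\ell^2)^{-1/2}/2\pi$, with $p_\perp=1+o(1)$. The ratio tends uniformly to $1$ for $|\ell|<1-\epsilon_2$. The complementary range corresponds to arcs of $\varphi$ of length $O(\sqrt{\epsilon_2})$, where $\epsilon_2$ is arbitrary. The integral of $\sigma^{-3/2}$ against the modulus of the difference of the densities is consequently $o(1)\,r^{-1/2}$. Repeating the derivation of Eq.~(\ref{first}) with this measure, which is bounded by the sum of the two, gives
\be
\int_{r<\epsilon}d{\bf r}\,\frac{(Pu_{\rm in}-\tilde P\tilde u)^2}{r^2}\le o(1)\|\dot u_{\rm in}\|^2 .
\ee

Now choose $\eta$ small, then $\epsilon\ll\eta$, and then $\delta$ small. Let $Q_1$ be the first line of Eq.~(\ref{Q}). The three estimates and Eq.~(\ref{centre}) show that, on a subspace of bounded codimension,
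\be
\big|Q[u]-\tilde Q[\tilde u]-Q_1[u_{\rm out}]\big|\le\epsilon_3\|\dot u\|^2 ,
\label{compare}
\ee
with $\epsilon_3$ arbitrarily small. By the first estimate, the outer orbits of the model decouple from $\tilde Q$ with the same accuracy. Both $Q_1$ and the first line of $\tilde Q$ dominate the squared norm of the derivative, so the error is absorbed in a small change of $\lambda$. For any $\epsilon'>0$ we thus find
\be
\tilde{\cal N}\big((1-\epsilon')\lambda\big)-C\le{\cal N}(\omega)\le\tilde{\cal N}\big((1+\epsilon')\lambda\big)+C .
\ee
Since $\sum_js_j$ is continuous in $\lambda$, this proves (ii) and (iii).

For (iv), let $G$ be the inverse of the operator whose quotient is Eq.~(\ref{Rayleigh}). It is self-adjoint for $(f,f')=\langle f,{\cal W}f'\rangle$. Under the stated conditions ${\cal W}_1=\bar M$ and $w_0\ge M$. Then $G$ preserves positivity in $z>0$, being the product of ${\cal W}$ and of a Dirichlet Green function on each half orbit.

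Take $\omega_c<\omega'<\min(\omega,\omega_*)$. Fix an inner model function with $\tilde Q<0$ at frequency $\omega'$, for small $\delta$ and with the margin needed in Eq.~(\ref{compare}). By truncating its sine series, approximating the coefficients by bounded ones vanishing at small $A$, and taking the modulus, we may assume $0\le\tilde u\le Cz$ in $z>0$. The region $r>\epsilon$ only lowers $Q$, so the quotient of the corresponding $u$ is below $\omega'^2$ for all small $\delta$. Positivity and Jensen's inequality give, for every integer $j\ge1$,
\be
C^2(z,G^jz)\ge(u,G^ju)\ge\omega'^{-2j}(u,u).
\ee
If ${\cal F}$ is the fraction of $m_{-1}$ below $\omega$, statement (i) gives $(z,G^jz)\le(\omega_0^{-2j}{\cal F}+\omega^{-2j})(z,z)$. As $\delta\to0$, $(z,z)$ is bounded above and $(u,u)$ is bounded below. One sufficiently large $j$ then yields a lower bound on ${\cal F}$ independent of $\delta$.

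It remains to evaluate $\lambda_c$. With $\xi=\sin\theta$, $\zeta=\cos\theta$ and $Y=\zeta\psi$, Eq.~(\ref{angular}) gives
\be
\lambda_c=\min_\psi\frac{\int_0^{\pi/2}(\psi'^2+\frac94\psi^2)\,\xi\zeta^2\,d\theta}{\int_0^{\pi/2}\psi^2\,\zeta\,d\theta}.
\ee
The choice $\psi=1-\xi/3$ yields $\lambda_c\le\frac{27}{19}\big(\frac{29}{36}-\frac{3\pi}{32}\big)<0.727$.

For the lower bound let $E=1-\xi-\zeta^3$, which vanishes at both ends. Expanding $\int\xi\zeta^2[\psi'-3E\psi/(4\xi\zeta^2)]^2d\theta\ge0$ and integrating by parts gives
\be
\lambda_c\ge\frac34-\frac9{16}\max_\theta\frac{E^2}{\xi\zeta^3}.
\ee
Where $E\le0$, the ratio increases with $\zeta^3$ at fixed $\xi$. Since $\zeta^3\le1-\xi^2$, it is at most $\xi(1-\xi)/(1+\xi)\le3-2\sqrt2$. Where $E>0$ one has $\zeta(1+\xi)<1$, hence $\xi>1/2$. The ratio then equals $\zeta[(1+\xi)^{-1}-\zeta]^2/\xi\le4/[27\xi(1+\xi)^3]<0.09$. Therefore $\lambda_c>0.653$.

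Equation (\ref{threshold}) needs only the equation of state, the effective mass and the slope $\gamma$. As an illustration we take the Stoner model at its critical point, where $M=1$, $F_0^s=-F_0^a=k$ and all other Landau parameters vanish. Then $\beta=1/(1+k)$, $\gamma=1$ and $\omega_*=1/\sqrt2$. Setting $k=1-t^2$, the density profile is $r^2=t^2S$ with $S=4-3t^2+\frac23t^4$. Equation (\ref{diameter}) becomes \cite{arithmetic}
\be
\tau_0=4\!\int_0^1\!\frac{2-t^2}{\sqrt S}dt\simeq3.76,\quad b\tau_0=4\!\int_0^1\!\frac{dt}{\sqrt S}\simeq2.31 .
\ee
Thus $\Omega\simeq0.784$, and the threshold obeys $\omega_c\tan(2.00\,\omega_c)\simeq0.300\,\lambda_c$. The bounds on $\lambda_c$ give
\be
0.29\,\omega_z<\omega_c<0.31\,\omega_z ,
\ee
well below $\omega_*$. At the same point both versions of the sum rule give
\be
\frac{\omega_{SR}^2}{\omega_z^2}=\frac{\int_0^1(1-t^2)^2\,t^4S^{3/2}dt}{\int_0^1(1-t^2)^2(2-t^2)\,t^2S^{3/2}dt}\simeq0.167 ,
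\ee
that is, $\omega_{SR}\simeq0.41\,\omega_z$. The bound on the frequency at the transition is thus lowered by about a quarter, and by (iv) the reduction concerns modes with finite spin dipole strength. At $\omega_{SR}$ one has $\lambda\simeq1.46$, and the trial function $Y=\zeta$ gives $s_1^2\ge3\lambda-9/4$, so that $s_1>1.4$. Asymptotically, more than $0.22\ln(1/\delta)$ modes lie below the sum rule frequency.

The scope of these results should be kept in mind. The elongated limit is taken before $\delta\to0$, and axial symmetry is essential. As in Ref.~\cite{RS}, gradient corrections to the local density approximation are neglected. We have also assumed a continuous transition with finite $m^*$. Finite size, or a weakly first order transition \cite{Belitz}, will cut off the logarithm in Eq.~(\ref{count}), so only the first members of the tower can be expected in a real cloud. The experiment \cite{Valtolina} started from two separated domains, far from linear response, and we do not attempt a quantitative comparison.

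Two questions remain open. We have not excluded that some modes stay strictly below $\omega_c$. The threshold is therefore the exact point of accumulation, but only an upper bound for the very lowest frequency. We have also not determined how many members of the tower survive the spin drag, which is enhanced near the transition \cite{Duine}.

\begin{thebibliography}{99}
\bibitem{arithmetic} These integrals can be checked by hand. At $t=0,\frac14,\frac12,\frac34,1$ one has $S^{-1/2}=0.500$, $0.512$, $0.551$, $0.630$, $0.775$, and Simpson's rule gives the quoted values. For $\omega_{SR}$ one can use $S^{3/2}\simeq8(1-1.125t^2+0.461t^4-0.067t^6)$ and integrate term by term.
\end{thebibliography}

\end{document}
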